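\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{claim}{Claim}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The worst lists for nonrepetitive sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Thue, nonrepetitive sequence, list coloring}

\begin{abstract}
A sequence is \emph{nonrepetitive} when none of its blocks is immediately followed by a copy of itself. Grytczuk, Kozik and Micek gave a short proof that such a sequence can be chosen from any lists of size $4$. Rosenfeld recently showed, using a computer, that size $3$ is enough. We prove the sharp counting version of the first result. For every $k\geq4$ and every $n$, any $n$ lists of size $k$ admit at least as many nonrepetitive sequences as $n$ identical lists, and strictly more unless they are identical themselves. For $k=4$ this replaces the known bound $2.45^n$ by $\gamma^n$ with the optimal base $\gamma=2.6215\ldots$ For $k=3$ we do not reach the optimum, but we raise the base from $1.25$ to $1.283$; it cannot exceed $1.302$. Finally, we give an explicit strategy with which the first player wins the \emph{erase-repetition game} over $5$ symbols. The best previous bound was $6$.
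\end{abstract}

\maketitle

\section{Introduction}

A \emph{repetition} of size $q\geq1$ is a sequence of the form $xx$, where $x$ is a block of $q$ symbols. A sequence is \emph{nonrepetitive} if no run of its consecutive terms forms a repetition. Thus $abcacb$ is nonrepetitive and $abcbca$ is not. Let $N_k(n)$ be the number of nonrepetitive sequences of length $n$ over $k$ symbols. By the theorem of Thue \cite{Thu06}, $N_3(n)>0$ for all $n$. Since $N_k$ is submultiplicative, the limit $\gamma_k=\lim N_k(n)^{1/n}$ exists and $N_k(n)\geq\gamma_k^n$. It is known that $\gamma_3=1.3017\ldots$ and $\gamma_4=2.6215\ldots$ (see \cite{Shu12}).

In the list version of the problem every position has its own set of symbols. We say that $s_1\ldots s_n$ is \emph{chosen from} the lists $L_1,\ldots,L_n$ if $s_i\in L_i$ for each $i$. Grytczuk, Przyby\l o and Zhu \cite{GPZ11} proved that lists of size $4$ always admit a nonrepetitive sequence, and Grytczuk, Kozik and Micek \cite{GKM13} found an elementary proof based on erasing repeated blocks. Rosenfeld showed that there are at least $2^n$ such sequences \cite{Ros20}, and later at least $2.45^n$ \cite{Ros22}. Very recently he settled the case of lists of size $3$ by a computer-assisted argument, which gives at least $c\cdot1.25^n$ sequences for some $c>0$ \cite{Ros26}.

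No bound of this kind can exceed $N_k(n)$, as the lists may coincide. Discussing lists of size $3$, Rosenfeld \cite{Ros22} suggested that this is the worst case. We state his suggestion for all sizes.

\begin{conjecture}\label{conj}
For all $k\geq3$ and $n\geq1$, at least $N_k(n)$ nonrepetitive sequences can be chosen from any lists $L_1,\ldots,L_n$ of size $k$.
\end{conjecture}

The corresponding statement for proper colorings of graphs is false in general, although it holds when $k$ is large in terms of the graph \cite{Don92}. Our main result (Theorem~\ref{thm:main}) is that Conjecture~\ref{conj} holds for every $k\geq4$, and that identical lists are the only extremal ones. The proof uses no computer. The case $k=3$ remains open. There we combine the computation from \cite{Ros26} with a better treatment of long repetitions and obtain $1.283^n$ sequences (Theorem~\ref{thm:three}).

We rely on the erasing argument of \cite{GKM13}, in the counting form introduced in \cite{Ros20}. The idea of counting sequences with weights goes back to Kolpakov \cite{Kol07} and Shur (see \cite{Shu12}), and was applied to lists in \cite{Ros22}. In those papers the weights come from a finite automaton, and a little is lost at every position. We weight a sequence by the \emph{exact} number of extensions of its longest suffix on $k$ symbols. We cannot compute these numbers, but with them every loss can be charged to a place where the list changes, and each such place brings a larger gain.

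We also consider the \emph{erase-repetition game} of \cite{GKM13}. Ann and Ben take turns, with Ann first, appending one symbol to a common sequence. If a move creates a repetition, its second block is deleted and the turn passes to the other player. Ann wants the sequence to become arbitrarily long. She can achieve this with $8$ symbols \cite{GKM13}. Rosenfeld \cite{Ros24} lowered this to $6$ using a computer, showed that $3$ symbols are too few, and left open the cases of $4$ and $5$. We prove that $5$ symbols suffice (Theorem~\ref{thm:game}). Ann follows a potential function in the manner of Erd\H{o}s and Selfridge \cite{ES73}; related potentials for sequences appear in \cite{Mil12,BR25,Ros26}. She also lets Ben create certain repetitions, a possibility pointed out in \cite{Ros24}.

Section~\ref{sec:prelim} collects three estimates on the number of extensions of a sequence. The main theorem is proved in Section~\ref{sec:main}. Sections~\ref{sec:three} and~\ref{sec:game} treat lists of size $3$ and the game, and do not depend on these estimates.

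\section{Preliminaries}\label{sec:prelim}

We write $|w|$ for the length of a sequence $w$ and $w[j]$ for its $j$th term \emph{from the end}. A sequence is \emph{critical} if it contains a repetition but its proper prefixes do not. A critical sequence ends with a repetition. It is determined by the size of this repetition and by the nonrepetitive prefix left after erasing the second block.

In this section and the next one we fix $k\geq4$ and put
\[
\rho=\begin{cases}7/17&\text{if }k=4,\\ 1/3&\text{if }k\geq5,\end{cases}
\qquad
\lambda=\sum_{j\geq1}j\rho^j=\begin{cases}1.19&\text{if }k=4,\\ 0.75&\text{if }k\geq5.\end{cases}
\]
All counts of sequences of negative length are zero.

\begin{lemma}\label{lem:growth}
Let $u$ be empty, or a nonrepetitive sequence whose last symbol occurs in it only once. Given lists $L_1,L_2,\ldots$ of size $k$, let $Z_i$ be the number of sequences $v$ chosen from $L_1,\ldots,L_i$ such that $uv$ is nonrepetitive. Then $Z_{i-1}\leq\rho Z_i$ for all $i$.
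\end{lemma}

\begin{proof}
Let $F_q(i)$ count the sequences $v$ chosen from $L_1,\ldots,L_i$ for which $uv$ is critical and ends with a repetition of size $q$. The second block of this repetition cannot contain the last term of $u$, so $q\leq i$. Put $\Phi_i=\sum_{q\geq2}F_q(i)$. As $F_1(i)\leq Z_{i-1}$, we have
\begin{equation}\label{eq:step}
Z_i\geq(k-1)Z_{i-1}-\Phi_i .
\end{equation}
In particular $Z_1\geq k-1\geq Z_0/\rho$.

Let $q\geq2$. A sequence counted by $F_q(i)$ or by $F_q(i+1)$ is obtained from its prefix of length $i+1-q$ by continuing with period $q$. The same prefix cannot occur for both, because a critical sequence is not a proper prefix of another one. Hence $F_q(i)+F_q(i+1)\leq Z_{i+1-q}$.

Suppose that the lemma holds up to $i\geq1$, and let $\theta=\frac{1}{(k-1)(1-\rho)}<1$. Summing over $q$ and using \eqref{eq:step} gives
\[
\Phi_i+\Phi_{i+1}\leq\sum_{j\leq i-1}Z_j\leq\frac{Z_{i-1}}{1-\rho}\leq\theta(Z_i+\Phi_i).
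\]
So $\Phi_{i+1}\leq\theta Z_i$ and $Z_{i+1}\geq(k-1-\theta)Z_i$. The factor $k-1-\theta$ equals $73/30>17/7$ for $k=4$, and exceeds $3$ for $k\geq5$.
\end{proof}

Let $s$ be a sequence over a set $K$ of $k$ symbols. We denote by $e_m(s)$ the number of $v\in K^m$ such that $sv$ is nonrepetitive. This number does not depend on the choice of $K$ or on the names of the symbols. It does not decrease when $s$ is replaced by a suffix of $s$, and
\begin{equation}\label{eq:rec}
e_{m+1}(s)=\sum_{a\in K}e_m(sa)\qquad(m\geq0).
\end{equation}
Put $D_m=e_m(abc)$, where $a,b,c$ are distinct. Lemma~\ref{lem:growth} gives $D_{m-1}\leq\rho D_m$. Clearly also $D_m\leq(k-1)D_{m-1}$ for $m\geq1$.

The next lemma says that after a new symbol the distant past matters little.

\begin{lemma}\label{lem:new}
Let $s$ be a nonrepetitive sequence over $K$ in which $z\in K$ does not occur. If $y$ is a nonempty proper suffix of $s$, then
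\begin{equation}\label{eq:forget}
e_m(sz)\geq e_m(yz)-\lambda D_{m-|y|-1}.
\end{equation}
Moreover, whatever the length of $s$,
\begin{equation}\label{eq:new}
e_m(sz)\geq0.91D_m.
\end{equation}
\end{lemma}

\begin{proof}
Consider $v\in K^m$ such that $yzv$ is nonrepetitive and $szv$ is not. A repetition in $szv$ starts before $y$ and does not lie within $s$, so it contains the first occurrence of $z$. This occurrence must be in its first block. Hence the first block is $s'zv_1$, where $s'$ is a suffix of $s$ longer than $y$, and
\[
v=v_1s'zv_1v_2 .
\]
Write the size of the repetition as $q=|y|+1+j$. Then $j\geq1$ and $0\leq|v_1|<j$. The sequence $v$ is determined by $j$, $|v_1|$ and $v_1v_2$. The last three symbols of $s'z$ are distinct, and $s'zv_1v_2$ is nonrepetitive, being a suffix of $v$. So there are at most $D_{m-q}\leq\rho^jD_{m-|y|-1}$ choices for $v_1v_2$. Summing over $j$ and $|v_1|$ proves \eqref{eq:forget}.

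If $|s|\leq2$, then $e_m(sz)\geq D_m$. Otherwise we apply \eqref{eq:forget} with $|y|=2$ and get $e_m(sz)\geq(1-\lambda\rho^3)D_m\geq0.91D_m$.
\end{proof}

We deduce that a new symbol is at least as good as any other, up to a small error in one case.

\begin{lemma}\label{lem:compare}
Let $s$ and $z$ be as in Lemma~\ref{lem:new}, and let $a\in K$. Then $e_m(sa)\leq e_m(sz)$, except possibly when $k=4$ and $s$ ends with $abcb$ for some $b,c$ with $a,b,c$ distinct. In that case $e_m(sa)\leq e_m(sz)+0.28D_{m-4}$.
\end{lemma}

\begin{proof}
If $a$ does not occur in $s$, the two numbers are equal. If $s$ ends with $a$, then $e_m(sa)=0$. So let $s$ end with $ay$, where $y$ is nonempty and does not contain $a$. Put $M=m-|y|$.

No extension of $sa$ can start with $y$, as this would create $ayay$. Hence
\[
e_m(sa)\leq e_m(ya)-e_M(yay).
\]
Since $e_m(ya)=e_m(yz)$, inequality \eqref{eq:forget} yields
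\[
e_m(sa)-e_m(sz)\leq\lambda D_{M-1}-e_M(yay).
\]
We may therefore assume that $M\geq1$. The sequence $yay$ is nonrepetitive, because $y$ is and $a$ occurs only once. By \eqref{eq:rec} and \eqref{eq:new}, each symbol of $K$ missing from $yay$ contributes at least $0.91D_{M-1}$ to $e_M(yay)$. One such symbol is $z$, which settles the case $k\geq5$.

If $k=4$, then $y$ uses at most two symbols, so it has the form $b$, $bc$ or $bcb$. For $y=b$ two symbols are missing, and $2\cdot0.91>\lambda$. For $y=bc$ the sequence $yay=bcabc$ can be continued both by $z$ and by $bz$. Thus $e_1(yay)\geq2>\lambda D_0$, and for $M\geq2$
\[
e_M(yay)\geq0.91(D_{M-1}+D_{M-2})\geq0.91\cdot\tfrac43D_{M-1}\geq\lambda D_{M-1}.
\]
For $y=bcb$ the difference is at most $(1.19-0.91)D_{M-1}=0.28D_{m-4}$.
\end{proof}

Taking $s=ab$ we get $e_m(aba)\leq D_m$. By passing to the last three terms, it follows that
\begin{equation}\label{eq:max}
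e_m(s)\leq D_m\qquad\text{whenever }|s|\geq3.
\end{equation}

\section{Lists of size at least four}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\geq4$ and $n\geq1$. At least $N_k(n)$ nonrepetitive sequences can be chosen from any lists $L_1,\ldots,L_n$ of size $k$. Their number equals $N_k(n)$ if and only if $L_1=\dots=L_n$.
\end{theorem}

\begin{proof}
Let $S_i$ be the set of nonrepetitive sequences chosen from $L_1,\ldots,L_i$, and let $Z_i=|S_i|$. By Lemma~\ref{lem:growth}, $Z_{i-1}\leq\rho Z_i$. Put
\[
U_t=Z_{t-1}D_{n-t-1},\qquad U=\sum_{t=1}^{n-1}|L_t\setminus L_{t+1}|\,U_t .
\]
Each $U_t$ in this sum is positive, so $U>0$ unless all lists are equal. It is thus enough to prove that
\begin{equation}\label{eq:goal}
Z_n\geq N_k(n)+0.035\,U.
\end{equation}

The \emph{tail} $\tau(w)$ of a sequence $w$ is its longest suffix with at most $k$ distinct symbols. For $|w|\leq n$ we define the \emph{weight} of $w$ by
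\[
g(w)=e_{n-|w|}(\tau(w)).
\]
Let $G_i$ be the total weight of $S_i$. Then $G_0=N_k(n)$ and $G_n=Z_n$. We follow the change of $G_i$ step by step.

Fix $w\in S_i$ with $i<n$, and put $m=n-i-1$. Let $K$ be a set of $k$ symbols containing those of $\tau(w)$. Let $s$ be the longest suffix of $w$ with at most $k-1$ distinct symbols. For $a\in K$ we have $\tau(wa)=\tau(w)a$, so $g(w)=\sum_{a\in K}g(wa)$ by \eqref{eq:rec}. For $z\notin K$ we have $\tau(wz)=sz$, so $g(wz)$ has the same value $h=e_m(sz)$ for all such $z$. As $|K|=|L_{i+1}|$, we obtain
\begin{equation}\label{eq:balance}
\sum_{a\in L_{i+1}}g(wa)-g(w)=\sum_{a\in K\setminus L_{i+1}}\bigl(h-g(wa)\bigr).
\end{equation}

We have $g(wa)\leq e_m(sa)$ for $a\in K$. Also, $h$ is unchanged if $z$ is renamed to a symbol of $K$ missing from $s$. So Lemmas~\ref{lem:new} and~\ref{lem:compare} apply, and the term of the right side of \eqref{eq:balance} that corresponds to $a$ is
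\begin{enumerate}
\item[(i)] at least $0.91D_{n-i-1}$, if $w$ ends with $a$;
\item[(ii)] at least $-0.28D_{n-i-5}$, if $k=4$ and $w$ ends with a block of the form $abcb$;
\item[(iii)] nonnegative, in all other cases.
\end{enumerate}

Each sequence $wa$ with $a\in L_{i+1}$ either belongs to $S_{i+1}$ or is critical. Summing \eqref{eq:balance} over all $i<n$ and $w\in S_i$ therefore gives
\begin{equation}\label{eq:ABC}
Z_n-N_k(n)\geq A-B-C.
\end{equation}
Here $A$ is the sum of all bounds of type (i), and $-B$ is the sum of all bounds of type (ii). The number $C$ is the total weight of the critical sequences chosen from $L_1,\ldots,L_i$, over all $i\leq n$. We estimate these three quantities in turn.

\begin{claim}
$A\geq0.455\,U$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $Z_j(a)$ be the number of sequences in $S_j$ ending with $a$. The term before such a final $a$ differs from $a$, so $Z_j(a)+Z_{j-1}(a)\leq Z_{j-1}$.

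Let $a\in L_t$ and $w\in S_{t-1}$. If $wa$ ends with a repetition of size $q$, then erasing the second block leaves a member of $S_{t-q}$ ending with $a$. Grouping the values of $q$ in consecutive pairs, we get
\[
Z_{t-1}-Z_t(a)\leq\sum_{q\geq1}Z_{t-q}(a)\leq Z_{t-2}+Z_{t-4}+\dots\leq\frac{\rho}{1-\rho^2}Z_{t-1}\leq\frac{119}{240}Z_{t-1}.
\]
Hence $Z_t(a)\geq Z_{t-1}/2$. So each $a\in L_t\setminus L_{t+1}$ contributes at least $0.91\,U_t/2$ to $A$.
\end{proof}

\begin{claim}
$B\leq0.04\,U$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $k=4$. In a term of type (ii) we have $a\in L_{i-3}\setminus L_{i+1}$. Hence $a\in L_t\setminus L_{t+1}$ for some $t$ with $i-3\leq t\leq i$. Given $t$ and $a$, there are at most four values of $i$. For each of them, at most $16Z_{i-4}$ sequences in $S_i$ end with a block $abcb$. Moreover,
\[
Z_{i-4}D_{n-i-5}\leq\rho^{t-i+3}Z_{t-1}\cdot\rho^{i-t+4}D_{n-t-1}=\rho^7U_t .
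\]
Thus $B\leq4\cdot16\cdot0.28\,\rho^7U\leq0.04\,U$.
\end{proof}

\begin{claim}
$C\leq0.38\,U$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $w$ be a critical sequence of positive weight chosen from the lists, and let $q$ be the size of a repetition at its end. The tail of $w$ is nonrepetitive, so this repetition uses more than $k$ symbols. Hence $q\geq5$, and the second block contains two positions $t,t+1$ with $L_t\neq L_{t+1}$. We assign $w$ to one such pair $(t,q)$.

Fix $t$ and $q$. For $w$ assigned to this pair, let $\ell(w)$ be the number of positions of the second block that are at most $t$. Then $1\leq\ell(w)\leq q-1$ and $|w|=t+q-\ell(w)$. By \eqref{eq:max},
\[
\frac{g(w)}{D_{n-t-1}}\leq\rho^{q-\ell(w)-1}=\rho^{q-2}+(1-\rho)\sum_{j=2}^{\ell(w)}\rho^{q-j-1}.
\]
If $\ell(w)\geq j\geq1$, then $w$ is recovered from its prefix in $S_{t-j}$ by continuing with period $q$ until a repetition first appears. So at most $Z_{t-j}\leq\rho^{j-1}Z_{t-1}$ of the assigned sequences have $\ell(w)\geq j$. The total weight assigned to $(t,q)$ is therefore at most
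\[
\rho^{q-2}\bigl(1+(q-2)(1-\rho)\bigr)U_t .
\]
It remains to note that
\begin{equation}\label{eq:series}
\sum_{q\geq5}\rho^{q-2}\bigl(1+(q-2)(1-\rho)\bigr)=\frac{\rho^3(4-2\rho)}{1-\rho}\leq5.4\Bigl(\frac7{17}\Bigr)^3<0.38 .
\end{equation}
Summing over all $t$ with $L_t\neq L_{t+1}$ proves the claim.
\end{proof}

The three claims and \eqref{eq:ABC} give \eqref{eq:goal}.
\end{proof}

In particular, lists of size $k\geq4$ always admit at least $\gamma_k^n$ nonrepetitive sequences, and no larger base is possible.

\section{Lists of size three}\label{sec:three}

We use the following computer-assisted result of Rosenfeld \cite[Propositions 6.2 and 6.3]{Ros26}. His function is defined on sequences with no repetition of size at most $21$, and we extend it by zero.

\begin{fact}
Let $\alpha=1.300544$. There is a bounded nonnegative function $f$ on finite sequences, positive on the empty sequence, such that
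\begin{enumerate}
\item[(i)] $f(w)=0$ if $w$ contains a repetition of size at most $21$;
\item[(ii)] $\sum_{a\in L}f(wa)\geq\alpha f(w)$ for every $w$ and every set $L$ of three symbols;
\item[(iii)] $f(yxx)=f(yx)$ if $|x|\geq22$ and $yxx$ has no repetition of size at most $21$.
\end{enumerate}
\end{fact}

With this $\alpha$, the counting criterion of \cite{Ros26} does not reach the base $1.27$. It allows a long repetition of every size to start at every step. We show that on average more than a quarter of this cost is not incurred.

\begin{theorem}\label{thm:three}
For every $n\geq1$, at least $1.283^n$ nonrepetitive sequences can be chosen from any lists $L_1,\ldots,L_n$ of size $3$.
\end{theorem}

\begin{proof}
Suppose that some lists admit fewer, and put $r=1/1.283$. Repeat these lists periodically, and let $Z_i$ be the number of nonrepetitive sequences chosen from the first $i$ of them. Since $Z_{i+n}\leq Z_iZ_n$ and $Z_nr^n<1$, the series $\sum Z_ir^i$ converges.

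We distribute a mass $\mu$ on nonempty sequences chosen from the lists. By (ii), there is $a_0\in L_1$ with $f(a_0)>0$. Put $\mu(a_0)=f(a_0)$. Whenever $w$ is nonrepetitive and $\mu(w)>0$, pick two symbols $a,b\in L_{|w|+1}$ different from $w[1]$, and put
\[
\mu(wc)=\alpha\mu(w)\frac{f(wc)}{f(wa)+f(wb)}\qquad(c\in\{a,b\}).
\]
All other sequences have mass zero. By (i) and (ii) applied to $\{a,b,w[1]\}$, the denominator is at least $\alpha f(w)>0$. Hence $\mu/f$ does not increase along a chain of extensions of positive mass. So $\mu\leq f$, and (iii) gives $\mu(yxx)\leq\mu(yx)$ for $|x|\geq22$.

Let $\nu(w)=\mu(w)r^{|w|}$. Let $S$ be the set of nonrepetitive sequences of positive mass, and let $V=\sum_{w\in S}\nu(w)$. Then $0<V<\infty$. Let $X$ be the sum of $\nu$ over critical sequences. Summing the identity $\nu(wa)+\nu(wb)=\alpha r\nu(w)$ over $S$ gives $V-\nu(a_0)+X=\alpha rV$. Therefore
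\begin{equation}\label{eq:X}
X\geq(\alpha r-1)V.
\end{equation}

For $w\in S$, let $Q(w)$ be the set of those $q$ for which $w$, followed by a copy of its last $q$ terms, is a critical sequence of positive mass. By (i), all such $q$ are at least $22$. Put
\[
I(w)=\sum_{q\in Q(w)}r^q,\qquad J(w)=\sum_{\substack{q\geq22\\ w[q+1]=w[1]}}r^q,\qquad\sigma=\sum_{q\geq22}r^q,
\]
where $J$ is defined for all nonempty sequences. Let $Y=\sum_{w\in S}\nu(w)I(w)$ and $T=\sum_{w\in S}\nu(w)J(w)$. Erasing second blocks shows that $X\leq Y$.

\begin{claim}
$(2+r-\sigma)Y\leq2\sigma V$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $w\in S$ and $w[q+1]=w[1]$, with $q\geq22$. Copying the last $q+1$ terms creates a repetition of size $1$ at once. Copying the last $q$ terms creates a repetition of size $q$ one step before the end. So neither $q$ nor $q+1$ is in $Q(w)$. These pairs $\{q,q+1\}$ are disjoint, because adjacent terms of $w$ differ. Thus $I(w)+(1+r)J(w)\leq\sigma$, and
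\begin{equation}\label{eq:upper}
Y+(1+r)T\leq\sigma V.
\end{equation}
The same disjointness gives $(1+r)J(w)\leq\sigma$ for critical $w$ of positive mass.

Now split $I(w)=I_a+I_b$ according to the first copied symbol $w[q]$, which is $a$ or $b$. Neither part involves two consecutive values of $q$, so each is at most $\sigma/(1+r)$. Also $J(wa)\geq I_a$ and $J(wb)\geq I_b$. Hence
\[
(1+r)J(wc)\geq\max\{0,\,(1+r)I(w)-\sigma\}\qquad(c\in\{a,b\}).
\]
We multiply by $\nu(wc)$ and sum over $c$ and $w\in S$, using $\nu(wa)+\nu(wb)\geq\nu(w)$. Every $wc$ of positive mass is in $S$ or is critical, so
\[
(1+r)T+\sigma X\geq(1+r)Y-\sigma V.
\]
Together with \eqref{eq:upper} and $X\leq Y$, this proves the claim.
\end{proof}

By the claim, \eqref{eq:X} and $X\leq Y$,
\[
\alpha r-1\leq\frac{2\sigma}{2+r-\sigma}.
\]
But $\sigma=1/(0.283\cdot1.283^{21})<0.01886$, so the right side is less than $0.01367$. The left side equals $0.017544/1.283>0.01367$, a contradiction.
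\end{proof}

\section{The erase-repetition game}\label{sec:game}

\begin{theorem}\label{thm:game}
In the erase-repetition game over any set of at least $5$ symbols, Ann has a strategy under which the length of the sequence tends to infinity.
\end{theorem}

\begin{proof}
We mark each term with $\mathsf A$ or $\mathsf B$, according to the player who appended it. For a marked sequence $w$ and $q\geq3$, take the largest $\ell\geq0$ such that $w[i+q]$ exists and equals $w[i]$ for all $1\leq i\leq\ell$. Marks are ignored in this comparison. Let $j_q(w)$ be the number of Ann's terms among the last $\ell$ terms of $w$.

For $p\geq2$ put
\[
y_{2p-1}=\frac{0.7}{2^p-1},\qquad y_{2p}=\frac{0.9}{2^p-1}.
\]
Then
\begin{equation}\label{eq:sumy}
\sum_{q\geq3}y_q\leq1.6\Bigl(\frac13+\frac17+\frac2{15}\Bigr)<1 .
\end{equation}
Let $\varphi_q(0)=0$, and let $\varphi_q(j)=(2^j-1)y_q+(2^{j-1}-1)y_{q+1}$ for $j\geq1$. These functions have the following properties:
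\begin{enumerate}
\item[(i)] $\varphi_q(j+1)-2\varphi_q(j)$ equals $y_q$ for $j=0$, and $y_q+y_{q+1}$ for $j\geq1$;
\item[(ii)] $\varphi_q(j)\geq1$ whenever $j\geq q/2$.
\end{enumerate}
The first is immediate. For the second, note that $\varphi_q$ is increasing, that $\varphi_{2p-1}(p)\geq0.7+0.9/3=1$, and that $\varphi_{2p}(p)\geq0.9+0.7/7=1$.

The \emph{potential} of $w$ is $P(w)=\sum_{q\geq3}\varphi_q(j_q(w))$. We call $w$ \emph{safe} if $P(w)<1$. Ann's strategy is this: she takes three \emph{candidates}, distinct from each other and from the last two symbols of the current sequence, and appends one that gives the least potential.

\begin{claim}
If $w$ is safe, then it remains safe after Ann appends her symbol.
\end{claim}

\begin{proof}[Proof of Claim]
For a candidate $c$ we have $j_q(wc)=j_q(w)+1$ if $c=w[q]$, and $j_q(wc)=0$ otherwise. Let $Q$ be the set of those $q\geq3$ for which $w[q]$ is a candidate. By (i),
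\[
\sum_cP(wc)\leq2P(w)+\sum_{q\in Q}y_q+\sum_{\substack{q\in Q\\ j_q(w)\geq1}}y_{q+1}.
\]
If $j_q(w)\geq1$, then $w[q+1]=w[1]$, so $q+1\notin Q$. Thus no $y_q$ occurs twice on the right. By \eqref{eq:sumy} the right side is less than $3$, so $P(wc)<1$ for some candidate $c$.
\end{proof}

We show by induction that all prefixes of the current sequence are safe, that no two adjacent terms are Ben's, and that Ann never causes an erasure. Erasures preserve the first two properties. A symbol appended by Ben follows a term of Ann and increases no $j_q$, so it preserves them too. A symbol appended by Ann preserves them by the claim. By the choice of candidates, her symbol completes no repetition of size $1$ or $2$. If it completed one of size $q\geq3$, then the second block would end with her term, and so would contain at least $q/2$ of her terms. By (ii), this contradicts safety.

\begin{claim}
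Every block erased after a move of Ben begins with a term of Ben.
\end{claim}

\begin{proof}[Proof of Claim]
Let $w$ be the sequence before his move, and let $q$ be the size of the block. The case $q=1$ is clear. The case $q=2$ needs $w[1]=w[3]$, which Ann has avoided. Suppose that $q\geq3$ and that the block begins with a term of Ann. Its first $q-1$ terms then begin and end with her terms, so at least $q/2$ of them are hers. Hence $j_q(w)\geq q/2$, and $w$ is not safe by (ii), a contradiction.
\end{proof}

Order strings of marks lexicographically, with $\mathsf B<\mathsf A$ and with each string preceding its extensions. Let $\pi$ be the string of marks just after a move of Ann. By the last claim, the string just after her next move is $\pi\mathsf{BA}$, or $\pi\mathsf A$, or $\pi'\mathsf A$ where $\pi'\mathsf B$ is a prefix of $\pi$. In each case it is greater than $\pi$. So no string occurs twice after Ann's moves. There are only finitely many strings of any bounded length, so the length tends to infinity.
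\end{proof}

\section{Final remarks}

Conjecture~\ref{conj} is now open only for $k=3$, where the best possible base lies between $1.283$ and $\gamma_3=1.3017\ldots$ The weights of Section~\ref{sec:main} and the identity \eqref{eq:balance} make sense for $k=3$ as well. The estimates do not carry over, since one would have to take $\rho\geq1/\gamma_3$, and then the series in \eqref{eq:series} exceeds $4$. A proof along these lines would need a much finer count of the repetitions that use at least four symbols.

Rosenfeld \cite{Ros22} also raised the possibility that identical lists remain the worst when each list may depend on the symbols already chosen. Theorem~\ref{thm:main} does not cover this setting. Our bound on $A$ uses the fact that a symbol leaves the list for all sequences at once, including those that end with it.

By Theorem~\ref{thm:game} and \cite{Ros24}, the least number of symbols with which Ann wins the erase-repetition game is $4$ or $5$. We do not know which.

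\end{document}
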